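\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[The pencil phenomenon: a short proof]
{A short proof of the multi-dimensional pencil theorem for Laguerre heat-diffusion maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb R}
\def\ta{\widetilde{\alpha}}
\def\td{\widetilde{d}(\alpha)}
\def\eps{\varepsilon}

\begin{document}

\begin{abstract}
Nowak and Sj\"ogren determined the $L^p$ behavior of the heat maximal operator for
$d$-dimensional standard Laguerre functions whose type multi-index has a negative entry.
We give a short proof of their whole theorem. All the endpoint estimates come from one
factorized bound for the kernel and one level set inequality, the lower endpoint being reached
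by symmetry and duality. A single family of boxes supplies the counterexamples at both endpoints,
in every dimension $d\ge 4$.
\end{abstract}

\maketitle

\footnotetext{\emph{2020 Mathematics Subject Classification:} primary 42C10; secondary 42B25\\
\emph{Key words and phrases:} Laguerre semigroup, maximal operator, endpoint estimate,
pencil phenomenon.}

\section{Introduction} \label{sec:intro}

A semigroup whose eigenfunctions are unbounded may act on $L^p$ only for $p$ in a proper
subinterval of $(1,\infty)$. The delicate question about its maximal operator is then what
survives at the ends of that interval. For standard Laguerre expansions the answer is known,
and it depends on the dimension. The aim of this paper is to reach that answer by a short route.

For $\alpha\in(-1,\infty)^d$, let $\{T_t^\alpha\}_{t>0}$ denote the heat semigroup of the standard
Laguerre functions of type $\alpha$ in $\R^d_+=(0,\infty)^d$, as defined in Section
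\ref{sec:prel}, and put
$$
T_*^\alpha f=\sup_{t>0}|T_t^\alpha f|.
$$
If no $\alpha_i$ is negative, this operator is of weak type $(1,1)$ and of strong type $(p,p)$
for $p>1$, by results of Stempak \cite{Stem} and of Nowak and Sj\"ogren \cite{NS1}.
We are concerned with the opposite case, and write
$$
\ta=\min_i\alpha_i\in(-1,0),\qquad \td=\#\{i:\alpha_i=\ta\},\qquad
p_0=\frac{2}{2+\ta},\qquad p_1=-\frac{2}{\ta}.
$$
The exponents $p_0<2<p_1$ are conjugate. An index $i$ with $\alpha_i=\ta$ will be called
\emph{minimal}.

Mac\'{\i}as, Segovia and Torrea \cite{MST} settled the case $d=1$; weighted versions are in
\cite{MST2} and \cite{CH}. The region of boundedness in the $(\alpha,1/p)$ plane looks like a
pencil, whence the name of the phenomenon. The result in arbitrary dimension is due to Nowak
and Sj\"ogren. In its statement, $L^{p_1,1}\subset L^{p_1}$ is the Lorentz space with norm
$\int_0^\infty f^*(r)\,r^{1/p_1-1}\,dr$, where $f^*$ is the decreasing rearrangement of $f$.

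\begin{thm}[{\cite[Theorem 1.3]{NS2}}] \label{main}
Let $d\ge1$ and $\alpha\in(-1,\infty)^d$ with $\ta<0$, and set $N=\td-1$.
\begin{itemize}
\item[(i)] $T_*^\alpha$ is bounded on $L^p(\R^d_+)$ whenever $p_0<p<p_1$.
\item[(ii)] Suppose that $\td=1$ or $d\le3$. Then, for all $\lambda>0$,
\begin{align}
\big|\{T_*^\alpha f>\lambda\}\big|&\le C\,\frac{\|f\|_{p_1}^{p_1}}{\lambda^{p_1}}
 \bigg[\log\bigg(2+\frac{\lambda}{\|f\|_{p_1}}\bigg)\bigg]^{N},
 && 0\ne f\in L^{p_1}(\R^d_+), \label{end1}\\
\big|\{T_*^\alpha \chi_E>\lambda\}\big|&\le C\,\frac{|E|}{\lambda^{p_0}}
 \bigg[\log\bigg(2+\frac{1}{|E|}\bigg)\bigg]^{Np_0/p_1},
 && 0<|E|<\infty. \label{end0}
\end{align}
\item[(iii)] Suppose that $\td\ge2$ and $d\ge4$. Then some $f\in L^{p_1,1}(\R^d_+)$ satisfies
$|\{T_*^\alpha f>\lambda\}|=\infty$ for every $\lambda>0$. Further, \eqref{end0} is false,
whatever exponent is put on the logarithm.
\end{itemize}
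\end{thm}

We have merely regrouped the six items of the original statement. For $\td=1$, the inequalities
\eqref{end1} and \eqref{end0} are the weak type $(p_1,p_1)$ and the restricted weak type
$(p_0,p_0)$.

The only proof for $d\ge 2$ of which we are aware is that of \cite{NS2}. There each endpoint
is handled on its own, and each requires three arguments: for $\td=1$, for $\td=d$, and for
$\td=2$, $d=3$. Four constructions are used for (iii). The following observations remove these
divisions.
\begin{itemize}
\item[1)] The kernel need not be split in a non-minimal variable. There the whole kernel has the
two properties that are needed of its local part, namely a damping factor and a maximal operator
bounded at both endpoints. So the case $\td=2$, $d=3$, which takes a triple dyadic decomposition
in \cite[Sections 4.2 and 5.2]{NS2}, needs no attention at all.
\item[2)] The kernel is symmetric, so the bound used at $p_1$ can be transposed. The estimate
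needed at $p_0$ is then the dual of the one already proved at $p_1$. This replaces the
rearrangement and slicing arguments of \cite[Section 5.1]{NS2}.
\item[3)] The logarithm can be produced by H\"older's inequality with an exponent depending on
$\lambda$, a device familiar from Yano's extrapolation theorem \cite{Y}.
\item[4)] The counterexamples need only four active variables. Confining the others to unit
intervals gives one construction, valid for all $d\ge4$ and both endpoints.
\end{itemize}

Several ingredients are taken over from \cite{NS2}. These are the one-dimensional kernel
estimates (Lemmas \ref{upper} and \ref{lower} are variants of Lemmas 2.1 and 2.2 there), the
expansion over sets $D'$ of variables with H\"older's inequality applied in those variables, the
role of the quantity $1+|x''|$, Lemma \ref{psi} (essentially Lemma 5.5 there), and the shape of
the test sets, which we adapt from \cite[Section 5.3]{NS2}. All of them are proved below.
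We assume only the formula for the heat kernel, elementary properties of the Bessel function,
and the one-dimensional Hardy--Littlewood maximal theorem.

Section \ref{sec:prel} contains the definitions and the kernel estimates, and Section
\ref{sec:strong} the proof of (i). The parts of (ii) and (iii) concerning $p_1$ are proved in
Section \ref{sec:p1}, and those concerning $p_0$ in Section \ref{sec:p0}.

Throughout, $c$ and $C$ are positive constants depending only on $d$ and $\alpha$ and, in $L^p$
estimates, on $p$. The notation $X\lesssim Y$, or $Y\gtrsim X$, means $X\le CY$, and $X\simeq Y$
means $X\lesssim Y\lesssim X$. For a point $x$ with positive coordinates, $|x|$ is the sum of
these coordinates. All sets and functions are measurable.

\section{Preliminaries} \label{sec:prel}

For $a>-1$, the standard Laguerre functions
$$
\mathcal L_k^a(\xi)=\Big(\frac{k!}{\Gamma(k+a+1)}\Big)^{1/2}L_k^a(\xi)\,\xi^{a/2}e^{-\xi/2},
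\qquad k=0,1,\ldots,
$$
where the $L_k^a$ are the Laguerre polynomials, form an orthonormal basis of $L^2(\R_+)$.
The operator $T_t^a$ multiplies $\mathcal L^a_k$ by $e^{-t(k+(a+1)/2)}$, and $T_t^\alpha$ is the
tensor product of the $T_t^{\alpha_i}$. We use the customary parameter $s=\tanh(t/4)\in(0,1)$,
as for instance in \cite{NSS}. The Hille--Hardy formula \cite[(4.17.6)]{Leb} then gives
$$
T_t^\alpha f(x)=\int_{\R^d_+}G_s^\alpha(x,y)f(y)\,dy,\qquad
G_s^\alpha(x,y)=\prod_{i=1}^dG_s^{\alpha_i}(x_i,y_i),
$$
with the positive and symmetric kernels
\begin{equation} \label{kernel}
G_s^a(\xi,\eta)=\frac{1-s^2}{4s}\exp\Big(-\frac{1+s^2}{4s}(\xi+\eta)\Big)\,
I_a\Big(\frac{1-s^2}{2s}\sqrt{\xi\eta}\Big).
\end{equation}
This integral defines $T_t^\alpha f$ also outside $L^2$. The modified Bessel function satisfies
\begin{equation} \label{bessel}
I_a(u)\simeq u^a\quad(0<u\le1),\qquad\quad I_a(u)\simeq u^{-1/2}e^u\quad(u\ge1);
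\end{equation}
see \cite[(5.16.4), (5.16.5)]{Leb}. Moreover, $uI_a(u)$ is increasing, being a sum of positive
multiples of the powers $u^{2k+a+1}$, $k\ge0$.

Given nonnegative kernels $K_s$, $0<s<1$, we set
$$
K_*f(x)=\sup_{0<s<1}\int K_s(x,y)|f(y)|\,dy.
$$
Our kernels are continuous in $s$, so by Fatou's lemma rational $s$ suffice here and $K_*f$ is
measurable. Since $T_*^\alpha f\le G_*^\alpha f$, with equality for $f\ge0$, we may work with
$G_*^\alpha$. The upper estimate involves the two kernels
$$
A_s(\xi,\eta)=\frac1{\sqrt{s\xi}}\exp\Big(-\frac{(\xi-\eta)^2}{36s\xi}\Big),\qquad
B_s^a(\xi,\eta)=\frac{(\xi\eta)^{a/2}}{s^{a+1}}\exp\Big(-\frac{\xi+\eta}{24s}\Big).
$$

\begin{lem} \label{upper}
Fix $a>-1$. For $0<s<1$ and $\xi,\eta>0$,
$$
G_s^a(\xi,\eta)\lesssim e^{-s\xi/4}\big(A_s(\xi,\eta)+B_s^a(\xi,\eta)\big).
$$
\end{lem}

\begin{proof}
Since $uI_a(u)$ increases, we may replace both factors $1-s^2$ in \eqref{kernel} by $1$. Thus
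$G_s^a(\xi,\eta)\le e^{-s\xi/4}J$, where
$$
J=s^{-1}e^{-(\xi+\eta)/(4s)}I_a(v),\qquad v=\sqrt{\xi\eta}/(2s).
$$
For $v\le1$, \eqref{bessel} gives $J\lesssim B_s^a$. For $v>1$, it gives
$$
J\simeq s^{-1}v^{-1/2}\exp\Big(-\frac{(\sqrt\xi-\sqrt\eta)^2}{4s}\Big).
$$
If $\xi/4\le\eta\le4\xi$, then $v\simeq\xi/s$ and
$(\sqrt\xi-\sqrt\eta)^2\ge(\xi-\eta)^2/(9\xi)$, so $J\lesssim A_s$. If not, then
$(\sqrt\xi-\sqrt\eta)^2\ge(\xi+\eta)/5$, and we use $v^{-1/2}\le v^{a+1}\le v^a(\xi+\eta)/s$.
As $re^{-r/20}\lesssim e^{-r/24}$ for $r>0$, it follows that $J\lesssim B_s^a$.
\end{proof}

The next lemma is needed only for the counterexamples.

\begin{lem} \label{lower}
Fix $a>-1$ and let $0<s\le1/2$.
\begin{itemize}
\item[(a)] If $\xi,\eta\in(0,s)$, then $G_s^a(\xi,\eta)\simeq s^{-1}(\xi/s)^{a/2}(\eta/s)^{a/2}$.
\item[(b)] If $\xi,\eta\in(1/s,2/s)$ and $|\xi-\eta|<1$, then $G_s^a(\xi,\eta)\simeq1$.
\end{itemize}
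\end{lem}

\begin{proof}
Let $u$ be the argument of $I_a$ in \eqref{kernel}. In (a) we have $u<1$, and the exponential is
comparable to $1$, so \eqref{bessel} gives the claim. In (b) we have $1<u\simeq s^{-2}$, and so
$$
G_s^a(\xi,\eta)\simeq
\exp\Big(-\frac{(\sqrt\xi-\sqrt\eta)^2}{4s}-\frac{s(\sqrt\xi+\sqrt\eta)^2}{4}\Big).
$$
Here $(\sqrt\xi-\sqrt\eta)^2\le s/4$ and $(\sqrt\xi+\sqrt\eta)^2\le8/s$.
\end{proof}

\section{The range $p_0<p<p_1$} \label{sec:strong}

\begin{prop} \label{oned}
Let $1<p<\infty$ and $a>-1$. Then $A_*$ is bounded on $L^p(\R_+)$, and so is $B_*^a$ provided
that $-a/2<1/p<1+a/2$.
\end{prop}

\begin{proof}
The function $A_s(\xi,\cdot)$ is a Gaussian centered at $\xi$, with integral $6\sqrt\pi$ over
$\R$. Hence $A_*$ is dominated by a multiple of the Hardy--Littlewood maximal operator.
For $B^a_*$ we use the classical argument for homogeneous kernels, cf.\ \cite[Theorem 319]{HLP}.
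Since $B_s^a(\xi,\eta)\lesssim(\xi\eta)^{a/2}(\xi+\eta)^{-a-1}$, the substitution $\eta=r\xi$
and Minkowski's inequality give
$$
B_*^af(\xi)\lesssim\int_0^\infty\frac{r^{a/2}\,|f(r\xi)|}{(1+r)^{a+1}}\,dr,\qquad
\|B_*^af\|_p\lesssim\|f\|_p\int_0^\infty\frac{r^{a/2-1/p}}{(1+r)^{a+1}}\,dr.
$$
The last integral converges under the stated condition.
\end{proof}

The maximal operator of a tensor product of kernels is at most the composition of the
one-dimensional maximal operators, each acting in its own variable. It is therefore bounded on
$L^p$ if they all are. For $p_0<p<p_1$, every $a=\alpha_i$ satisfies the condition in Proposition
\ref{oned}. In view of Lemma \ref{upper}, this proves Theorem \ref{main} (i).

Notice that when $i$ is not minimal, $a=\alpha_i$ satisfies the condition also for $p=p_0$ and
$p=p_1$.

\section{The endpoint $p_1$} \label{sec:p1}

\subsection{The weak-type estimate} \label{ssec:weak}

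\begin{thm} \label{pos1}
If $\td=1$ or $d\le3$, then \eqref{end1} holds.
\end{thm}

Let $D'$ be a set of \emph{minimal} indices, possibly empty, and let
$D''=\{1,\ldots,d\}\setminus D'$. Their cardinalities are $d'$ and $d''$. We split points
accordingly as $x=(x',x'')\in\R_+^{d'}\times\R_+^{d''}$, and ${\prod}'$ is a product over
$i\in D'$. Empty sums are $0$, empty products are $1$, and $\R_+^0$ is one point of mass $1$.
With each $D'$ we associate
\begin{align*}
W(x)&={\prod}'\big[x_i(1+\sigma x_i)\big]^{-1/p_1},\qquad\text{where }\sigma=1+|x''|,\\
\Phi_s(y')&={\prod}'\Big(s^{1/p_1-1/p_0}\,y_i^{-1/p_1}e^{-y_i/(24s)}\Big),\\
P_s(x'',y'')&=\prod_{i\in D'',\ \alpha_i=\ta}A_s(x_i,y_i)\;
 \prod_{\alpha_i>\ta}\big(A_s+B_s^{\alpha_i}\big)(x_i,y_i).
\end{align*}
By scaling, and since $p_0<p_1$, the norm $\|\Phi_s\|_{p_0}$ is finite and independent of $s$.
By Section \ref{sec:strong},
\begin{equation} \label{P}
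P_*\ \text{ is bounded on }L^{p_0}(\R_+^{d''})\text{ and on }L^{p_1}(\R_+^{d''}).
\end{equation}
Both endpoint estimates rest on the following two lemmas.

\begin{lem} \label{factor}
For $0<s<1$ and $x,y\in\R^d_+$,
$$
G_s^\alpha(x,y)\lesssim\sum_{D'}W(x)\,\Phi_s(y')\,P_s(x'',y''),
$$
where $D'$ runs over all sets of minimal indices.
\end{lem}

\begin{lem} \label{level}
Suppose that $\td=1$ or $d\le3$. For each $D'$ and each $h\ge0$ on $\R_+^{d''}$ with
$\|h\|_{p_1}\le1$,
$$
\big|\{x\in\R^d_+:W(x)h(x'')>\lambda\}\big|\lesssim\lambda^{-p_1}[\log(2+\lambda)]^N,
\qquad\lambda>0.
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{pos1}]
We may assume that $\|f\|_{p_1}=1$. Let $F(y'')=\|f(\cdot,y'')\|_{p_1}$, so that
$\|F\|_{p_1}=1$. Lemma \ref{factor} and H\"older's inequality in $y'$ give
$$
G_*^\alpha f(x)\lesssim\sum_{D'}W(x)\,P_*F(x'').
$$
By \eqref{P}, Lemma \ref{level} applies to each term, with $h=cP_*F$.
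\end{proof}

\begin{proof}[Proof of Lemma \ref{factor}]
Apply Lemma \ref{upper} in every variable, but multiply out only the factors with minimal index.
The result is
$$
G_s^\alpha(x,y)\lesssim\sum_{D'}e^{-s|x''|/4}\,P_s(x'',y'')\,{\prod}'B_s^{\ta}(x_i,y_i).
$$
Since $\ta/2=-1/p_1$ and $\ta+1=1/p_0-1/p_1$, the last product equals
$\Phi_s(y')\,e^{-|x'|/(24s)}{\prod}'x_i^{-1/p_1}$. For $i\in D'$ we have
$1+\sigma x_i\le(1+|x'|/s)(1+s|x''|)$, because $s<1$. Therefore
$$
e^{-|x'|/(24s)}\,e^{-s|x''|/4}\lesssim{\prod}'(1+\sigma x_i)^{-1/p_1},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{level}]
If $d'\le1$, the section of the level set at a fixed $x''$ has measure at most
$(h(x'')/\lambda)^{p_1}$, and we need only integrate in $x''$. So let $d'\ge2$. The hypothesis
then forces $d''\le1$, whence
\begin{equation} \label{dim}
\int_{\R_+^{d''}}\sigma^{-d'}\,dx''\le1.
\end{equation}
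This is the only point in the proof of (ii) where the dimension matters.

Let $w(\xi)=[\xi(1+\xi)]^{-1}$ and $0<\eps\le1/3$. From
$w(\xi)\le\min(\xi^{-1},\xi^{-2})\le\xi^{-1/(1-\eps)}$ we get, for $\nu>0$,
$$
|\{w>\nu\}|\le\nu^{-(1-\eps)}\qquad\text{and}\qquad
\int_0^\infty w^{1-\eps}\,d\xi\le\frac1\eps+\frac1{1-2\eps}\le\frac2\eps.
$$
Using the first inequality in one variable and then the second in the others, we obtain
$$
\Big|\Big\{v\in\R_+^{d'}:{\prod}'w(v_i)>\nu\Big\}\Big|\le(2/\eps)^{d'-1}\nu^{-(1-\eps)}.
$$
Now $W(x)^{p_1}=\sigma^{d'}{\prod}'w(\sigma x_i)$. The substitution $v=\sigma x'$ thus shows that
the section of our level set at $x''$ has measure at most
$$
(2/\eps)^{d'-1}\,\lambda^{-p_1(1-\eps)}\,\big(\sigma^{-d'}\big)^{\eps}\,
\big(h(x'')^{p_1}\big)^{1-\eps}.
$$
By H\"older's inequality and \eqref{dim}, the integral of this in $x''$ is at most
$(2/\eps)^{d'-1}\lambda^{-p_1}\lambda^{p_1\eps}$. Choose $\eps=1/(5\log(2+\lambda))$. Then
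$\lambda^{p_1\eps}\le e^{p_1/5}$, and since $d'-1\le N$ we are done.
\end{proof}

\subsection{Counterexamples} \label{ssec:cex}

\begin{thm} \label{neg1}
If $\td\ge2$ and $d\ge4$, there is an $f\in L^{p_1,1}(\R^d_+)$ for which every set
$\{T_*^\alpha f>\lambda\}$, $\lambda>0$, has infinite measure.
\end{thm}

We may assume that $\alpha_1=\alpha_2=\ta$. For $k=1,2,\ldots$ define
$$
Q_k=(0,2^{-k})^2\times(2^k,2^{k+1})^2\times(2^k,2^k+1)^{d-4}.
$$
These boxes are disjoint and have measure $1$. On $Q_k$ let $U(x)=(4^kx_1x_2)^{-1/p_1}$.
Then $U>1$, and for $\mu\ge1$ the set $Q_k\cap\{U>\mu\}$ has measure
\begin{equation} \label{m}
m(\mu)=\big|\{v\in(0,1)^2:v_1v_2<\mu^{-p_1}\}\big|=\mu^{-p_1}(1+p_1\log\mu).
\end{equation}
Our test sets, at both endpoints, are
$$
E_{n,\mu}=(Q_1\cup\ldots\cup Q_n)\cap\{U>\mu\},\qquad |E_{n,\mu}|=n\,m(\mu).
$$
In particular, $E_{n,1}=Q_1\cup\ldots\cup Q_n$.

\begin{lem} \label{test}
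There is a $c_0>0$ such that for all $n\ge1$ and $\mu\ge1$
$$
T_*^\alpha\chi_{E_{n,\mu}}(x)\ge c_0\,\mu\,m(\mu)\,U(x),\qquad x\in E_{n,1}.
$$
\end{lem}

\begin{proof}
Let $x\in Q_k$ with $k\le n$, and take $s=2^{-k}$. Consider those $y\in Q_k$ for which
$U(y)>\mu$ and $|y_i-x_i|<1$ for all $i\ge3$. They form a set of measure at least $s^2m(\mu)$,
since the last $d-2$ sides of $Q_k$ have length at least $1$. For such $y$, Lemma \ref{lower}
gives $G_s^\alpha(x,y)\simeq s^{-2}U(x)U(y)\ge s^{-2}\mu\,U(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg1}]
Set
$$
f=\sum_{j\ge1}b_j\chi_{E_{n_j,1}},\qquad n_j=2^{2^j},\qquad b_j=j^{-2}n_j^{-1/p_1}.
$$
The sets here are nested, so $f^*=\sum b_j\chi_{(0,n_j)}$, and the $L^{p_1,1}$ norm of $f$ is
$p_1\sum j^{-2}<\infty$. Fix $\lambda>0$, and let $j$ be so large that
$\mu_j=\lambda/(c_0b_j)\ge1$. Lemma \ref{test} with $\mu=1$ shows that
$T_*^\alpha f\ge c_0b_jU>\lambda$ on $E_{n_j,\mu_j}$. By \eqref{m},
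$$
|E_{n_j,\mu_j}|=(c_0/\lambda)^{p_1}j^{-2p_1}(1+p_1\log\mu_j).
$$
This tends to infinity with $j$, since $p_1\log\mu_j\ge2^j\log2+p_1\log(\lambda/c_0)$.
\end{proof}

\section{The endpoint $p_0$} \label{sec:p0}

\subsection{The restricted weak-type estimate}

\begin{thm} \label{pos0}
If $\td=1$ or $d\le3$, then \eqref{end0} holds.
\end{thm}

The notation is that of Section \ref{ssec:weak}. One further fact is required.

\begin{lem} \label{psi}
The function $\psi=\sup_{0<s<1}\Phi_s$ satisfies
$|\{x'\in\R_+^{d'}:\psi(x')>\lambda\}|\lesssim\lambda^{-p_0}$ for $\lambda>0$.
\end{lem}

\begin{proof}
The case $d'=0$ is trivial. Otherwise it is enough, by symmetry, to consider those $x'$ whose
first coordinate is the largest. Write them as $x'=\rho\,(1,\theta)$ with $\rho>0$ and
$\theta\in(0,1]^{d'-1}$, so that $dx'=\rho^{d'-1}d\rho\,d\theta$. Then
$$
\Phi_s(x')\le(\rho/s)^{d'(1/p_0-1/p_1)}e^{-\rho/(24s)}\,\rho^{-d'/p_0}\prod\theta_i^{-1/p_1}
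\lesssim\rho^{-d'/p_0}\prod\theta_i^{-1/p_1}.
$$
Thus $\psi(x')>\lambda$ implies $\rho^{d'}\lesssim\lambda^{-p_0}\prod\theta_i^{-p_0/p_1}$.
The last product is integrable over $(0,1]^{d'-1}$, because $p_0<p_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos0}]
We use the symmetry of $G_s^\alpha$ to transpose Lemma \ref{factor}. Since $A_s$ is not symmetric,
we first observe that the proof of Lemma \ref{upper} uses $A_s(\xi,\eta)$ only for
$\xi/4\le\eta\le4\xi$. Hence Lemmas \ref{upper} and \ref{factor} remain true with $A_s$ set equal
to $0$ outside this symmetric region. Inside it,
$$
A_s(\eta,\xi)\le\frac{2}{\sqrt{s\xi}}\exp\Big(-\frac{(\xi-\eta)^2}{144s\xi}\Big)
=4A_{4s}(\xi,\eta).
$$
Let $\widetilde P_s$ be defined like $P_s$, with the wider Gaussian $A_{4s}$ in place of $A_s$.
Then \eqref{P} holds for $\widetilde P_*$, for the same reason as before. As $B_s^a$ is symmetric,
$$
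G_s^\alpha(x,y)=G_s^\alpha(y,x)\lesssim\sum_{D'}W(y)\,\Phi_s(x')\,\widetilde P_s(x'',y'').
$$
Integrating over $E$, we get
$$
G_*^\alpha\chi_E(x)\lesssim\sum_{D'}\psi(x')\,\widetilde P_*g(x''),\qquad\text{where}\quad
g(y'')=\int W(y)\chi_E(y)\,dy'.
$$
Lemma \ref{psi}, applied for each fixed $x''$, yields
$$
\big|\{x:\psi(x')\widetilde P_*g(x'')>\lambda\}\big|
\lesssim\lambda^{-p_0}\|\widetilde P_*g\|_{p_0}^{p_0}\lesssim\lambda^{-p_0}\|g\|_{p_0}^{p_0}.
$$
So it suffices to show that $\|g\|_{p_0}\lesssim|E|^{1/p_0}\ell^{N/p_1}$, where
$\ell=\log(2+1/|E|)$.

This is the dual form of Lemma \ref{level}. Indeed, if $h\ge0$ and $\|h\|_{p_1}\le1$, that lemma
gives for any $\mu>0$
\begin{align*}
\int gh\,dy''=\int_EW(y)h(y'')\,dy
&\le\mu|E|+C\int_\mu^\infty r^{-p_1}[\log(2+r)]^N\,dr\\
&\lesssim\mu|E|+\mu^{1-p_1}[\log(2+\mu)]^N.
\end{align*}
Take $\mu=(\ell^N/|E|)^{1/p_1}$. Then $\log(2+\mu)\lesssim\ell$, so both terms are bounded by
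a constant times $\mu|E|=|E|^{1/p_0}\ell^{N/p_1}$.
\end{proof}

\subsection{Counterexamples}

\begin{thm} \label{neg0}
If $\td\ge2$ and $d\ge4$, then \eqref{end0} fails with any exponent $\gamma\in\R$ in place of
$Np_0/p_1$.
\end{thm}

\begin{proof}
Given $\mu\ge1$, choose $n\ge1/m(\mu)$ and let $E=E_{n,\mu}$, as in Section \ref{ssec:cex}.
Then $|E|\ge1$, so $\log(2+1/|E|)$ lies between $\log2$ and $\log3$. By Lemma \ref{test},
$T_*^\alpha\chi_E>c_0\mu\,m(\mu)$ on a set of measure $n$. The inequality in question would
therefore imply
$$
n\le C_\gamma\,\frac{n\,m(\mu)}{(\mu\,m(\mu))^{p_0}},
$$
with $C_\gamma$ independent of $\mu$. Since $p_0-1=p_0/p_1$, this says that $\mu^{p_1}m(\mu)$ is
bounded for $\mu\ge1$, which contradicts \eqref{m}.
\end{proof}

Theorems \ref{pos1} and \ref{pos0} give part (ii) of Theorem \ref{main}, and Theorems \ref{neg1}
and \ref{neg0} give part (iii).

\end{document}
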